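\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{sTheorem}[subsection]{Theorem}
\newtheorem{sProposition}[subsection]{Proposition}
\newtheorem{sLemma}[subsection]{Lemma}
\newtheorem{sCorollary}[subsection]{Corollary}
\newtheorem{sExample}[subsection]{Example}
\newcommand{\spar}[1]{\medskip\refstepcounter{subsection}\noindent\thesubsection.\label{#1}}

\newcommand{\mM}{\mathfrak m}
\newcommand{\nN}{\mathfrak n}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\title{A curve and its generalized Jacobian over the ground field}
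\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a curve of genus $g$ over a field $k$, with a modulus $\mM$ of degree at least $3$. Castle, Dan-Cohen and Hasson recover $(C,\mM)$ from the abstract group $J_\mM(\bar k)$ and the image of the curve in it. We show that the algebraic closure can be dispensed with. The group $J_\mM(k)$, with the classes of effective divisors marked, determines $k$, $C$ and $\mM$ as soon as $C$ has $12g+5$ rational points outside $\mM$, or $\deg\mM\ge 4g+8$, or $k=\FF_q$ and $\deg \mM$ exceeds an explicit bound of order $\log_q g$. Over finite fields we assume that $\mM$ is prime or has fewer than $q/50$ prime factors. It follows that, for $q\ge 9(g+1)^2$ or for $\deg\mM$ in the logarithmic range, the L-functions of one ray class group determine the curve without any constant field extension. The proof uses no model theory.
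\end{abstract}

\maketitle

\section{Introduction}

Zilber \cite{Zil}, answering a question of Bogomolov, Korotiaev and Tschinkel \cite{BKT}, proved that a curve of genus at least $2$ over an algebraically closed field is determined by the abstract group of points of its Jacobian together with the subset formed by the curve. Booher and Voloch \cite{BV1} deduced that a curve over $\FF_q$ is determined by its unramified abelian L-functions over all the fields $\FF_{q^m}$, and in \cite{BV2} they conjectured both statements for generalized Jacobians. Castle, Dan-Cohen and Hasson \cite{CDH} proved these conjectures using the restricted trichotomy for algebraically closed fields. See \cite{CH} for subvarieties of higher dimension and \cite{Yam} for an anabelian application.

These reconstruction theorems start from the points over $\bar k$, and over a finite field they consume infinitely many data. This cannot always be avoided. Zilber's theorem fails over some fields that are not algebraically closed \cite[Proposition 5.3.2]{KLOS}, and there are non-isomorphic curves of genus $2$ over $\FF_3$ whose L-functions over $\FF_3$ all match \cite[Remark 2.8]{BV1}. On the other hand, Booher and Voloch \cite{BV2} showed for odd $q$ that the ground field suffices for the projective line with four marked rational points.

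The purpose of this paper is to work over the ground field in every genus. Let $C$ be a curve over $k$, let $\mM$ be an effective divisor with complement $U$, and let $c$ be a divisor of degree one on $U$, for instance a rational point. Put
\[
W_d=\{[E-dc] : E \text{ an effective divisor of degree } d \text{ on } U\}\subset J_\mM(k).
\]
We call $\mM$ \emph{admissible} if $\deg\mM\ge3$ and either $\mM$ is a single closed point or $\#k>50\cdot\#\Supp\mM$. Over an infinite field this only asks that $\deg \mM\ge 3$.

\begin{introtheorem}\label{T:main}
Let $(C,c,\mM)$ and $(C',c',\mM')$ be as above, over arbitrary fields $k$ and $k'$, with admissible moduli. Let $g$ be the genus of $C$, and let
\[
\psi:J_\mM(k)\to J_{\mM'}(k')
\]
be an isomorphism of abstract groups with $\psi(W_d)=W'_d$ for all $d$. Assume one of the following.
\begin{enumerate}
\item $\#U(k)\ge 12g+5$.
\item $k=\FF_q$ and $\deg\mM\ge 14\log_q\big(2000(g+1)\big)+9$.
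\item $\deg\mM\ge 4g+8$.
\end{enumerate}
Then $\psi$ is induced by a field isomorphism $\sigma:k\to k'$ followed by an isomorphism over $k'$ of $(C,\mM)\otimes_\sigma k'$ with $(C',\mM')$.
\end{introtheorem}

This is proved as Theorem \ref{T:precise}. If $k$ is algebraically closed, then $W_d$ is the $d$-fold sum of $U(k)$, so case (1) contains \cite[Theorem 1(1)]{CDH} for moduli of degree at least $3$. It also applies over $\mathbb R$, over $\mathbb Q_p$, and over number fields, whenever there are enough rational points. Case (3) needs no rational point at all.

Over $\FF_q$, condition (1) holds once $q\ge9(g+1)^2$, and case (2) reaches down to $q=2$. The hypothesis of \cite[Theorem 1(2)]{CDH} concerns all the sets $U(\FF_{q^m})$, and it implies our hypothesis on $\psi$: these sets generate the groups $J_\mM(\FF_{q^m})$ for large $m$, and a rational class that is effective over $\overline\FF_q$ is effective over $\FF_q$. Our hypothesis concerns one finite group, and it can be read off from the L-functions of the characters of that group. So in these ranges the conjecture of Booher and Voloch holds with $m=1$ alone (Corollary \ref{C:L}). For comparison, the reconstruction theorem of \cite{CDL} uses the characters of all conductors.

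Over general fields the conditions on $\deg\mM$ are essentially optimal. Case (1) is false for $\deg\mM\le2$, even with infinitely many rational points, and the statement in case (3) is false for $\deg\mM=4g+2$ (Examples \ref{E:two} and \ref{E:hyp}). Over finite fields we have not optimized the constants, and we do not know whether admissibility is needed. For $\deg\mM\le2$ our only positive result is Proposition \ref{P:binary}, which treats $\mM=0$ for curves over $\FF_2$ with logarithmically many rational points.

The proof has a linear part (Section \ref{S:lin}), which recovers the ring of functions on $\mM$, and a geometric part (Section \ref{S:proof}), which recovers the curve. Several ingredients have precedents. Recovering addition from a multiplicative group by projective geometry is a method of Bogomolov and Tschinkel \cite{BT}; see also \cite{KLOS}. That the values of functions at three points can determine addition goes back to Tamagawa \cite[Lemma 4.7]{Tam}, who refined an argument of Uchida \cite{Uch}. Recovering a curve from the quadratic relations among values of its functions is familiar in coding theory \cite{MMP}.

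\section{Linear algebra}\label{S:lin}

In this section we locate the affine part of the generalized Jacobian by means of the non-effective classes of largest degree, and we show that these classes determine its linear structure.

\spar{notation}
Curves are smooth, projective and geometrically connected, and points are closed points. Given a curve $C$ of genus $g$ over $k$ and a modulus $\mM\neq0$, put $n=\deg\mM$ and $w=\#\Supp\mM$. Let $R$ be the ring of rational functions regular along $\mM$, let $A$ be the $n$-dimensional $k$-algebra of functions on the subscheme $\mM$, and write $f\mapsto\bar f$ for the surjection $R\to A$. The ray class group is
\[
G=\Div(U)/\{\dv f: f\in R^*,\ \bar f=1\},
\]
and its part of degree zero is $J_\mM(k)$; see \cite[Chapter V]{Ser}. By weak approximation, $G\to\Pic C$ is onto, and each class in $G$ has a representative avoiding any given finite set. The rule $\iota(\bar f)=[\dv f]$ defines a homomorphism $\iota:A^*\to G$ with kernel $k^*$. Its image $H$ is the kernel of $G\to\Pic C$. A class in $G$ is \emph{effective} if it contains an effective divisor on $U$.

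Objects attached to a second pair $(C',\mM')$ over $k'$ carry a prime. An \emph{order isomorphism} is a group isomorphism $\psi:G\to G'$ that preserves degrees and maps the effective classes onto the effective classes. The map in Theorem \ref{T:main} extends to an order isomorphism by $[c]\mapsto[c']$. By an \emph{isomorphism of pairs} we mean an isomorphism $\Phi:k(C)\to k'(C')$ of fields that carries $k$ onto $k'$ and $\mM$ to $\mM'$. It induces an order isomorphism $\Phi_*$.

\spar{spaces}
For $D\in\Div(U)$, the Riemann--Roch space $L(D)$ lies in $R$, and the kernel of $L(D)\to A$ is $L(D-\mM)$. The image depends only on the class $x=[D]\in G$, and we denote it by $V_x$ or $V_D$. Directly from the definitions, $V_xV_y\subset V_{x+y}$, we have $V_y\subset V_x$ when $x-y$ is effective, and for $u\in A^*$
\begin{equation}\label{eq:eff}
u\in V_x\iff x+\iota(u)\text{ is effective}.
\end{equation}
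The minimal nonzero ideals of $A$, which we simply call minimal, are the ideals $I_P$ of functions vanishing on $\mM-P$, for $P\in\Supp\mM$. We have $\dim I_P=\deg P$, so
\begin{equation}\label{eq:min}
I_P\subset V_D\ \Longrightarrow\ h^0(D-\mM+P)\ge\deg P.
\end{equation}

\begin{sLemma}\label{L:dual}
Let $\kappa\in G$ be a class lying over $K_C+\mM$.
\begin{enumerate}
\item $V_\kappa$ is the kernel of a linear form $\lambda$. The pairing $\lambda(ab)$ on $A$ is nondegenerate, and $V_{\kappa-x}=V_x^\perp$ for all $x$.
\item If $\deg x\ge\deg\kappa$ and $x\notin\kappa+H$, then $V_x=A$.
\end{enumerate}
\end{sLemma}

\begin{proof}
Since $\dim V_D=h^0(D)-h^0(D-\mM)$, Riemann--Roch gives
\[
\dim V_x+\dim V_{\kappa-x}=n.
\]
Part (2) follows because $V_{\kappa-x}=0$ in that case, and $V_\kappa$ is a hyperplane because $V_0=k$. For $0\le\nN<\mM$ we have $h^1(K_C+\mM-\nN)=0$, so $V_\kappa$ maps onto the functions on $\nN$. Thus $V_\kappa+I=A$ for every nonzero ideal $I$. Hence $V_\kappa$ contains no such ideal, and the pairing is nondegenerate. Finally $V_xV_{\kappa-x}\subset V_\kappa$, and the dimensions are complementary.
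\end{proof}

\spar{units}
An affine space over $k$ is not a finite union of fewer than $\#k$ proper affine subspaces. Consequently, if $\mM$ is admissible, a subspace of $A$ that lies in no maximal ideal is spanned by units: this is trivial if $A$ is a field, and otherwise the subspace cannot be covered by $w+1$ proper subspaces. The map $I\mapsto I^\perp$ is an order-reversing involution on ideals. So for a subspace $W\subset A$ and admissible $\mM$, the space $W^\perp$ contains a unit if and only if $W$ contains no minimal ideal, and in that case $W^\perp$ is spanned by units.

The result of this section is the following.

\begin{sTheorem}\label{T:ring}
Let $\mM$ and $\mM'$ be admissible and let $\psi:G\to G'$ be an order isomorphism. Then $n=n'$ and $g=g'$, and there is a ring isomorphism $\tau:A\to A'$, restricting to an isomorphism $\sigma:k\to k'$, such that $\psi\circ\iota=\iota'\circ\tau$. Moreover $\tau V_x=V'_{\psi x}$ whenever $V_x$ contains no minimal ideal.
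\end{sTheorem}

We prove it in paragraphs \ref{top}--\ref{finish}.

\spar{top}
By Lemma \ref{L:dual} and \eqref{eq:eff}, every class of degree greater than $2g-2+n$ is effective, and the non-effective classes of degree $2g-2+n$ form the set
\[
\mathcal N=\{\kappa+\iota(u):u\in A^*,\ \lambda(u)\ne0\}.
\]
For each unit $u$ there is a unit $v$ with $\lambda(v)\ne0$ and $\lambda(uv)\ne0$. Indeed, one must avoid two proper subspaces if $A$ is a field, and $w+2$ of them otherwise. Hence $\mathcal N$ is nonempty and $\mathcal N-\mathcal N=H$. The same holds for $C'$. It follows that $2g+n=2g'+n'$, that $\psi H=H'$, and that we may take $\kappa'=\psi\kappa$.

For a unit $u$, let $\ell(u)\subset A'$ be the $k'$-line representing $\psi\iota(u)\in H'=A'^*/k'^*$. Then $\ell(uv)=\ell(u)\ell(v)$, and since $\psi\mathcal N=\mathcal N'$,
\[
u\perp v\iff\ell(u)\perp\ell(v).
\]

Call a two-dimensional subspace of $A$ an \emph{ordinary plane} if it contains no minimal ideal. Suppose that the units $u,v$ span an ordinary plane. Then some unit is orthogonal to both, so some unit of $A'$ is orthogonal to $\ell(u)+\ell(v)$. By \ref{units}, both orthogonal complements are spanned by units. Therefore, for every unit $z$,
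\begin{equation}\label{eq:collinear}
z\in\langle u,v\rangle\iff\ell(z)\subset\ell(u)+\ell(v).
\end{equation}

\spar{fields}
Suppose first that $A$ and $A'$ are fields. All planes are then ordinary, so $\ell$ is a collineation between projective spaces of dimension at least $2$. By the fundamental theorem of projective geometry \cite[Theorem 2.26]{Art}, it is induced by a semilinear bijection $\tau$, unique up to a scalar. Normalize it by $\tau(1)=1$. For $z\ne0$ the map $u\mapsto\tau(zu)/\tau(z)$ has the same properties, so it equals $\tau$. Thus $\tau$ is the required ring isomorphism.

\spar{graph}
In the remaining cases we may assume, by symmetry, that $\#k>50w$. Call a pair of units $(u,v)$ an \emph{edge} if $u+v$ is a unit and $u,v$ span an ordinary plane.

Fix a unit $u$. A vector $y$ spans an ordinary plane with $u$ unless it lies in $ku$, or in $ku+I_P$ for some $P$ of degree one; note that a minimal ideal inside a plane is proper and so misses $u$. As $n\ge3$, this excludes at most $w$ proper subspaces. The non-units also form $w$ proper subspaces. So, for fixed $a\in A$, the requirement that $(u,y+a)$ be an edge excludes at most $3w$ proper affine subspaces of values of $y$. In particular, any two units have a common neighbour.

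For an edge $(u,v)$, the lines $\ell(u),\ell(v),\ell(u+v)$ are distinct and coplanar by \eqref{eq:collinear}. Hence there is a unique linear isomorphism $T_{u,v}:\ell(u)\to\ell(v)$ such that $a+T_{u,v}a\in\ell(u+v)$ for all $a \in \ell(u)$, and $T_{v,u}=T_{u,v}^{-1}$. Call $y$ an \emph{apex} of $(u,v)$ if $y\notin\langle u,v\rangle$ and all of
\[
(u,y),\quad(v,y),\quad(u+v,y),\quad(u+y,v),\quad(v+y,u)
\]
are edges. Four vectors must be units and five planes must be ordinary, so at most $9w+1\le10w$ affine subspaces are excluded. Thus any five edges have a common apex.

If $y$ is an apex, then $\ell(u),\ell(v),\ell(y)$ are independent, and $\ell(u+v+y)$ lies in their sum. Write a generator of this line as $a_u+a_v+a_y$ accordingly. The last three edges show that the three terms are nonzero and that
\[
a_u+a_v\in\ell(u+v),\qquad a_u+a_y\in\ell(u+y),\qquad a_v+a_y\in\ell(v+y).
\]
Hence
\begin{equation}\label{eq:apex}
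T_{v,y}T_{u,v}=T_{u,y},\qquad T_{u+v,y}(a+T_{u,v}a)=T_{u,y}a\quad(a\in\ell(u)).
\end{equation}
By the first identity, applied with a common apex, the composite of the maps $T$ along a closed walk of length at most five is the identity. We may therefore define $\tau(u)=T_{y,u}T_{1,y}(1)\in\ell(u)$, where $y$ is any common neighbour of $1$ and $u$. Then $\tau(1)=1$, and $T_{u,v}\tau(u)=\tau(v)$ for every edge. The second identity now gives
\[
\tau(u+v)=\tau(u)+\tau(v)\quad\text{for every edge }(u,v).
\]
Conversely, this property and $\tau(1)=1$ single out $\tau$ among all choices of vectors in the lines $\ell(u)$. Multiplication by a unit $z$ preserves edges, so $\tau(zu)/\tau(z)=\tau(u)$. Thus $\tau$ is multiplicative.

\spar{extend}
For $a\in A$, choose $y$ such that $y$ and $y+a$ are units, and consider $\tau(y+a)-\tau(y)$. Two choices $y_1,y_2$ give the same value if $(y_1+a,y_2)$ and $(y_1,y_2+a)$ are edges, since then
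\[
\tau(y_1+a)+\tau(y_2)=\tau(y_1+y_2+a)=\tau(y_1)+\tau(y_2+a).
\]
Any two choices are related in this way to a common third, as only $12w$ affine subspaces are excluded. So the value depends only on $a$. It equals $\tau(a)$ when $a$ is a unit, and we denote it by $\tau(a)$ in general. Taking $y$, $y+a$, $y+a+b$ to be units shows that $\tau$ is additive. The units generate $A$ additively, so $\tau$ is a ring homomorphism. It maps $k$ into $\ell(1)=k'$.

In particular $\#k'>50$, so $\#k'>50w'$ even if $\mM'$ is a single point. The same construction therefore applies to $\psi^{-1}$. To see that the two homomorphisms are mutually inverse, it suffices to note the following.
\begin{equation}\label{eq:trivial}
\text{A ring endomorphism $\theta$ of $A$ with $\theta(u)\in ku$ for all units $u$ is the identity.}
\end{equation}
Indeed, additivity shows that the scalar $\theta(u)/u$ is the same at both ends of an edge, and it is $1$ at $u=1$.

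\spar{finish}
We now have $\tau$ in all cases, so $n=n'$ and $g=g'$. By \eqref{eq:eff}, $\tau$ maps the units of $V_z$ onto the units of $V'_{\psi z}$. Hence $\tau V_z=V'_{\psi z}$ whenever $V_z$ contains a unit. This applies to $V_\kappa=k^\perp$, so $\tau$ preserves orthogonality. If $V_x$ contains no minimal ideal, it also applies to $V_{\kappa-x}=V_x^\perp$. Taking orthogonal complements gives $\tau V_x=V'_{\psi x}$, and Theorem \ref{T:ring} is proved. \qed

\section{Proof of the theorem}\label{S:proof}

\subsection*{Summary}
For suitable $D$ the space $L(D)$ embeds in $A$, and $\tau$ carries it to a Riemann--Roch space on $C'$. We want this linear map to preserve the quadratic equations of a projective model of the curve. These can be tested on any subscheme of large enough degree.

In case (3) the subscheme $\mM$ is large enough by itself. In case (1) we add rational points to it. In case (2) there may be no rational points, and we add points $P$ of degree about $2\log_q g$. The difficulty is then that we obtain only a \emph{linear} map between residue fields at $P$. We show that it respects multiplication by transporting it along a walk in $G$ whose steps add up to a principal divisor. The estimates over $\FF_q$ serve to find a starting point from which the whole walk stays among suitable divisors.

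\spar{good}
Fix admissible moduli and an order isomorphism $\psi$, and let $\sigma,\tau$ be as in Theorem \ref{T:ring}. Two effective divisors on $U$ of degree less than $n$ that have the same class are equal. Indeed, if they are $E$ and $E+\dv f$ with $\bar f=1$, then $f-1\in L(E-\mM)=0$. So $\psi$ matches such divisors on $U$ and $U'$, compatibly with sums. In particular it gives a degree-preserving bijection $P\mapsto P'$ on the points of degree less than $n$. We call these points \emph{small}.

A divisor $D$ on $U$ will always be accompanied by a divisor $D'$ on $U'$ in the class $\psi[D]$. When we add small points to $D$ or subtract them, we do the same with their partners and $D'$. We say that $D$, or its class, is \emph{good} if
\begin{enumerate}
\item[(a)] $h^1(D)=0$;
\item[(b)] $L(D-\mM)=0$ and $L(D'-\mM')=0$;
\item[(c)] $\tau V_y=V'_{\psi y}$ whenever $[D]-y$ is effective.
\end{enumerate}
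By Theorem \ref{T:ring}, condition (c) holds if $V_D$ contains no minimal ideal. For good $D$ there is a unique $\sigma$-linear bijection
\[
\Psi_D:L(D)\to L(D'),\qquad\overline{\Psi_Df}=\tau\bar f.
\]
In particular $h^1(D')=0$.

Let $P$ be a small point with $P\notin\Supp D$, $P'\notin\Supp D'$ and $h^1(D-P)=0$. Then evaluation $L(D)\to k(P)$ is onto, and $\Psi_D$ maps its kernel $L(D-P)$ onto $L(D'-P')$, by (b) and (c). We obtain a $\sigma$-linear injection
\[
\beta_{D,P}:k(P)\to k'(P'),\qquad f(P)\mapsto(\Psi_Df)(P'),
\]
which is bijective by dimension. If $Q\ne P$ is small and $D+Q$ is also good, then $\Psi_{D+Q}$ extends $\Psi_D$, so
\begin{equation}\label{eq:step}
\beta_{D+Q,P}=\beta_{D,P}.
\end{equation}

\begin{sProposition}\label{P:glue}
Let $D$ be good. Let $Z$ be a sum, possibly empty, of distinct small points $Q$ such that each $D+Q$ is good. Let $S$ be a finite set of small points outside $Z$, and put $\delta=\deg(D+Z)$. Assume that
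\begin{enumerate}
\item $\delta\ge2g+2$ and $n+\deg S>2\delta$;
\item for each $P\in S$ the map $\beta_{D,P}$ is defined and equals $a_P\gamma_P$, where $a_P\in k'(P')^*$ and $\gamma_P$ is a field isomorphism extending $\sigma$.
\end{enumerate}
Then there is an isomorphism of pairs $\Phi$ that induces $\tau$ on $A$, carries each $P\in S$ to $P'$ inducing $\gamma_P$, and satisfies $\Phi_*[D+Z]=\psi[D+Z]$.
\end{sProposition}

\begin{proof}
Put $E=D+Z$. As $h^1(D)=0$, we have
\[
L(E)/L(D)=\bigoplus_Q L(D+Q)/L(D),
\]
and likewise on $C'$. So the maps $\Psi_{D+Q}$ and $\Psi_D$ glue to a $\sigma$-linear bijection $\Psi:L(E)\to L(E')$. By \eqref{eq:step},
\begin{equation}\label{eq:values}
\overline{\Psi f}=\tau\bar f,\qquad(\Psi f)(P')=a_P\gamma_P(f(P))\quad(P\in S).
\end{equation}
Let $f_0,\dots,f_r$ be a basis of $L(E)$ and let $F$ be a quadratic form over $k$. Since $n+\deg S>2\delta$, the function $F(f_0,\dots,f_r)\in L(2E)$ is zero if and only if it vanishes on $\mM+S$. The same holds on $C'$. By \eqref{eq:values}, $F$ vanishes on $(f_i)$ if and only if $F^\sigma$ vanishes on $(\Psi f_i)$.

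A complete linear system of degree at least $2g+2$ embeds a curve as an intersection of quadrics \cite{SD}. Therefore $\sigma$ carries the model of $C$ given by $(f_i)$ to the model of $C'$ given by $(\Psi f_i)$. We obtain a field isomorphism $\Phi$ extending $\sigma$, and $s\in k'(C')^*$, with $\Psi f=s\,\Phi(f)$ for all $f\in L(E)$.

The embedding of $\Spec A$ in the first model is given by $(\bar f_0:\dots:\bar f_r)$, and that of $P$ by $(f_0(P):\dots:f_r(P))$. So \eqref{eq:values} says that $\Phi$ carries $\mM$ to $\mM'$ by $\tau$, and $P$ to $P'$ by $\gamma_P$. Both linear systems are free of base points, so $\Phi(E)=E'+\dv s$. In particular $s\in R'^*$. Now $\tau\bar f=\bar s\,\tau\bar f$ for all $f\in L(E)$, and these $\bar f$ generate the unit ideal. Thus $\bar s=1$ and $\Phi_*[E]=[E']$.
\end{proof}

Three further lemmas, all classical in substance, will be needed.

\begin{sLemma}\label{L:unique}
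Two isomorphisms of pairs that extend $\sigma$ and agree on a closed subscheme $Y\subset C$ of degree greater than $2g+2$ are equal.
\end{sLemma}

\begin{proof}
They differ by a $k$-automorphism $\alpha$ of $C$ that is the identity on $Y$. Suppose $\alpha\ne\mathrm{id}$. Over $\bar k$, choose $p\notin Y$ with $\alpha(p)\ne p$, and a nonconstant $f\in L((g+1)p)$. Then $f-f\circ\alpha$ is nonzero, has at most $2g+2$ poles, and vanishes on $Y$. This is impossible.
\end{proof}

Call a divisor $M$ \emph{balanced} if $h^0(M)=0$ or $h^1(M)=0$. In that case $h^0(M)=\max(0,\deg M+1-g)$.

\begin{sLemma}\label{L:balanced}
If $M$ is balanced, then so is $M+P$ for all but at most $g$ rational points $P$.
\end{sLemma}

\begin{proof}
We may assume that $h^0(M)=0<h^1(M)$. Then $h^0(M+P)=0$ unless $P$ lies in the base divisor $B$ of $|K_C-M|$. From
\[
\deg(K_C-M)+1-g=h^0(K_C-M-B)\le\deg(K_C-M-B)+1
\]
we get $\deg B\le g$.
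\end{proof}

The next estimate is due to Niederreiter and Xing \cite{NX}; we recall the argument.

\begin{sLemma}\label{L:density}
Let $k=\FF_q$ and $j\ge1$. The proportion of classes in $\Pic^{g-1-j}C$ with $h^0>0$ is at most
\[
\frac{q^{-j/2}}{2(\sqrt q-1)^2}\le3q^{-j/2}.
\]
\end{sLemma}

\begin{proof}
We may assume $g\ge2$. Let $a_m$ be the number of effective divisors of degree $m$, let $h_C$ be the class number, and let $F(t)$ be the numerator of the zeta function. Riemann--Roch gives
\[
\sum_{m\le g-1}a_mt^m+\sum_{m\le g-2}q^{g-1-m}a_mt^{2g-2-m}=\frac{F(t)-h_Ct^g}{(1-t)(1-qt)}.
\]
Since $F(0)=1$ and $F$ has no zero in $|t|<q^{-1/2}$, we have $F(q^{-1/2})\ge0$. Setting $t=q^{-1/2}$ yields $2a_mq^{(g-1-m)/2}\le h_C/(\sqrt q-1)^2$ for $m\le g-2$.
\end{proof}

\begin{sTheorem}\label{T:precise}
Let $\mM$ and $\mM'$ be admissible, assume that $C$ has a divisor of degree one, and let $\psi:G\to G'$ be an order isomorphism. If one of the conditions (1), (2), (3) of Theorem \ref{T:main} holds, then $\psi=\Phi_*$ for an isomorphism of pairs $\Phi$.
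\end{sTheorem}

The three cases occupy paragraphs \ref{case3}--\ref{case2end}.

\spar{case3}
Assume (3), and let $D$ have degree $2g+2$ or $2g+3$. Conditions (a) and (b) hold for degree reasons. If $I_P\subset V_D$, then $\deg P\le h^0(D)\le g+4$, so
\[
\deg(D-\mM+P)\le3g+7-n<0,
\]
contrary to \eqref{eq:min}. Hence $D$ is good, and Proposition \ref{P:glue} applies with $Z$ and $S$ empty. The resulting isomorphisms all induce $\tau$, so by Lemma \ref{L:unique} they are a single $\Phi$. Thus $\Phi_*$ and $\psi$ agree on all classes in two consecutive degrees, and these generate $G$.

\spar{case1}
Assume (1). We first choose at most three divisors $\nN_i \ge 0$ such that each $P\in\Supp\mM$ satisfies, for some $i$,
\[
\nN_i\le\mM-P\quad\text{and}\quad\deg\nN_i\ge3-\deg P.
\]
If $w\le3$, take the divisors $\mM-P$. If $w\ge4$, take $P_1+P_2$ and $P_3+P_4$ for four distinct points of $\Supp\mM$. To a divisor $D$ we attach the divisors
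\begin{equation}\label{eq:six}
D,\qquad D-\mM,\qquad D-\nN_i,\qquad D'-\mM',
\end{equation}
of which there are at most six.

Suppose that $\deg D\in\{g,g+1\}$ and that the divisors \eqref{eq:six} are balanced. Then $D$ is good. Indeed, (a) and (b) follow from the degrees. For $P\in\Supp\mM$ and the corresponding $i$,
\[
h^0(D-\mM+P)\le h^0(D-\nN_i)\le\max(0,2-\deg\nN_i)<\deg P,
\]
so $V_D$ contains no minimal ideal, by \eqref{eq:min}.

Fix a set $S_0$ of $5g+2$ rational points of $U$. Let $y\in G$ and $P_*\in U(k)$ be arbitrary. Subtract a large multiple of $P_*$ from $y$ to get a class $[D]$ of negative degree. The divisors \eqref{eq:six} and $D-P_*$ are then balanced. Now add rational points one at a time, keeping these divisors balanced. By Lemma \ref{L:balanced}, at most $7g$ points are forbidden at each step. We reach a good class $[D]$ of degree $g$ with $h^1(D-P_*)=0$, which differs from $y$ by a combination of rational points. Choose the representatives $D$ and $D'$ to avoid $S_0\cup\{P_*\}$ and the corresponding points of $U'$.

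Again by Lemma \ref{L:balanced}, $D+Q$ is good for all but $6g$ rational points $Q$. Since
\[
\#U(k)\ge(5g+3)+6g+(g+2),
\]
we can take $Z$ to be a sum of $g+2$ distinct such points outside $S_0\cup\{P_*\}$. Let $S$ consist of the points $P\in S_0\cup\{P_*\}$ with $h^1(D-P)=0$. Only points of the unique effective divisor linearly equivalent to $D$ are omitted, so $S$ contains $P_*$ and at least $4g+2$ points of $S_0$. Here $\delta=2g+2$ and $n+\#S>2\delta$. Each $\beta_{D,P}$ is a multiple of $\sigma$, because $P$ is rational. So Proposition \ref{P:glue} gives an isomorphism $\Phi$.

As $y$ and $P_*$ vary, any two of these isomorphisms agree on $\mM$ and on at least $3g+2$ points of $S_0$. By Lemma \ref{L:unique} they coincide. Since $P_*$ was arbitrary, $\Phi_*$ and $\psi$ agree on all rational points. They also agree on $[D+Z]$, and hence on $y$.

\spar{case2}
Assume (2). Put
\[
e=\big\lceil2\log_q\big(2000(g+1)\big)\big\rceil,\qquad N=q^{e/2}.
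\]
Then $N\ge2000(g+1)$ and $n\ge7e+2$. From $e\le2\log_2N$ we get $6g+e+2\le N/50$.

Let $\cP$ be the set of points of $U$ of degree $e$; they are small. By the Weil bound, $\#C(\FF_{q^e})\ge N^2-2gN$, and at most $(4g+4)N$ of these points are defined over proper subfields. By admissibility, the points of $\mM$ of degree $e$ account for at most $eq/50\le N^2/50$ of them. Hence $\deg\cP\ge0.9N^2$.

Let $b=\lfloor6g/e\rfloor+1$. Since $eb\le N/50$, we can choose $b$ disjoint subsets of $\cP$ with $\lceil N\rceil$ elements each. The number of divisors formed by taking one point from each subset is at least
\[
N^b>q^{3g}\ge(\sqrt q+1)^{2g}\ge\#\Pic^0C.
\]
Two of them are therefore linearly equivalent. This gives a nonconstant $\phi\in R^*$ of degree at most $N/50$ with
\[
\dv\phi=\sum_{i=1}^m(Q_i-Q_i^*),\qquad Q_i,Q_i^*\in\cP,\quad m\le b\le6g+1.
\]
The corresponding divisor on $U'$ has class $\iota'(\tau\bar\phi)$, so it is the divisor of a function $\phi'$ with $\bar\phi'=\tau\bar\phi$.

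Let $Z$ be a sum of $\lceil(g+3)/e\rceil$ distinct points of $\cP$, so that $g+3\le\deg Z\le N/50$. Let $\cP_0$ be the set of $P\in\cP$ outside $Z$ and $\dv\phi$ for which $\phi(P)$ generates $k(P)$ over $k$. The proper subfields of $\FF_{q^e}$ containing $k$ have at most $2N$ elements in all, and each element has at most $N/50$ preimages under $\phi$. Hence $\deg\cP_0\ge0.8N^2$.

\spar{random}
Let $2e\le r\le3e+1$, and choose a class $[D]\in G$ of degree $g-1+r$ uniformly at random. Its image in $\Pic C$ and the image of $[D']$ in $\Pic C'$ are uniformly distributed in that degree. We apply Lemma \ref{L:density}, always with $j\ge e$.

Condition (a) fails with probability at most $3/N$, by Serre duality, and (b) fails with probability at most $6/N$. Suppose (a) holds and $I_{P}\subset V_D$. Then $\deg P\le r$, and by \eqref{eq:min} the divisor $D-\mM+P$ has a nonzero section. Its degree is at most $g-1+2r-n\le g-1-e$. If $\mM$ is a single point this cannot happen, since $n>r$. Otherwise $w<q/50$, and it happens for some $P$ with probability at most
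\[
\frac{w}{2(\sqrt q-1)^2N}\le\frac1N.
\]
Finally, for a fixed $P\in\cP$, we have $h^1(D-P)\ne0$ with probability at most $3/N$. So, outside an event of probability at most $13/N$,
\begin{equation}\label{eq:fine}
D\text{ is good and }h^1(D-P)=0.
\end{equation}

Now let $d$ be $g-1+2e$ or $g+2e$. For a class $x=[D]$ of degree $d$, with $D$ and $D'$ avoiding $\cP$ and its partner on $U'$, put
\[
D_0=D,\qquad D_i=D_{i-1}+Q_i-Q_i^*\quad(1\le i\le m).
\]
Consider the divisors $D_i$ for $0\le i\le m$, the divisors $D_{i-1}+Q_i$ for $1\le i\le m$, and the divisors $D+Q$ for $Q$ in $Z$. There are at most $13g+6$ of them, and each is the translate of $D$ by a fixed divisor. Let $S_x$ be the set of $P\in\cP_0$ for which all of them satisfy \eqref{eq:fine}. For fixed $P\in \cP_0$ and random $x$, the probability that $P\notin S_x$ is at most
\[
13(13g+6)/N<1/8.
\]
By Markov's inequality, for more than half of the classes $x$ of degree $d$, the set $S_x$ contains at least three quarters of $\cP_0$. Call these classes \emph{typical}.

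\spar{case2end}
Let $x=[D]$ be typical, let $P\in S_x$, and put $\beta=\beta_{D,P}$. By \eqref{eq:step},
\[
\beta_{D_{i-1},P}=\beta_{D_{i-1}+Q_i,P}=\beta_{D_i,P}
\]
for each $i$, so $\beta=\beta_{D_m,P}$. But $D_m=D+\dv\phi$ and $D_m'=D'+\dv\phi'$. Comparing images in $A'$, we find $\Psi_{D_m}(f/\phi)=\Psi_D(f)/\phi'$ for $f\in L(D)$. Evaluating at $P$ gives
\[
\beta\big(\phi(P)v\big)=\phi'(P')\,\beta(v)\qquad(v\in k(P)).
\]
Therefore $\beta(F(\phi(P)))=F^\sigma(\phi'(P'))\,\beta(1)$ for every polynomial $F$ over $k$. As $\phi(P)$ generates $k(P)$, the map $\gamma_P=\beta/\beta(1)$ is a field isomorphism extending $\sigma$. It sends $\phi(P)$ to $\phi'(P')$, so it does not depend on $x$.

We have $2g+2\le\deg(D+Z)\le N$ and $\deg S_x\ge0.6N^2$. So Proposition \ref{P:glue} gives an isomorphism $\Phi_x$ for each typical $x$. Any two of the sets $S_x$ share at least half of $\cP_0$. By Lemma \ref{L:unique}, all the $\Phi_x$, for both values of $d$, are a single $\Phi$.

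The subgroup on which $\Phi_*$ and $\psi$ agree contains $x+[Z]$ for every typical $x$. It therefore contains more than half of the classes in each of two consecutive degrees, so it is all of $G$. Theorem \ref{T:precise} is proved. \qed

\medskip
We close the section with the two examples announced in the introduction.

\begin{sExample}\label{E:two}
Let $C_0$ be a complex curve of genus at least $2$, let $k=\CC(t)$, and let $C=C_0\otimes k$. Then $C(k)$ is infinite and $\Pic C=\Pic C_0$. If $\mM$ is a divisor on $C_0$ of degree at most $1$, base change is an order isomorphism between the groups over $\CC$ and over $k$, although these fields are not isomorphic.

Now let $\mM$ be a sum of two distinct points of $C_0$. Then $H=k^*=\CC^*\times B$, where $B$ is the free abelian group on the elements $t-z$, $z\in\CC$. Hence $G=G_0\oplus B$, where $G_0$ is the ray class group over $\CC$. For $x\in G_0$ the subspace $V_x\subset k^2$ is defined over $\CC$. By \eqref{eq:eff}, a class $(x,u)$ with $u\ne1$ is effective if and only if $\dim V_x=2$. So every automorphism of $B$ extends, by the identity on $G_0$, to an order automorphism.

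Take the one that exchanges $t$ and $t-1$ and fixes the other generators. An automorphism of the pair acts on $H$ by $u\mapsto\sigma(u)^{\pm1}$. If this action fixes $\CC^*$ and $t-2$, it is the identity. So our automorphism is not induced by an automorphism of the pair.
\end{sExample}

\begin{sExample}\label{E:hyp}
Let $g\ge1$ and $k=\CC(t)$. Consider
\[
C:Y^2=X^{2g+1}+t,\qquad C':Y^2=2X^{2g+1}+t,
\]
each with the divisor of zeros of $X^{2g+1}$ as modulus. Then $n=4g+2$, and
\[
A=A'=k[X,Y]/(X^{2g+1},Y^2-t).
\]
Both affine coordinate rings are localizations of $\CC[X,Y]$, and so are factorial. Hence $G$ and $G'$ are both identified with $\ZZ[\infty]\oplus A^*/k^*$. On either curve, $V_{m[\infty]}$ is spanned by the $X^iY^j$ with $j\le1$ and $2i+(2g+1)j\le m$. By \eqref{eq:eff}, the identification is an order isomorphism.

If it were induced by some $\Phi$, then $\Phi$ would preserve $\infty$, and it would induce the identity on $A$ by \eqref{eq:trivial}. Since $L((2g+1)\infty)$ embeds in $A$, we would have $\Phi(X)=X$, $\Phi(Y)=Y$ and $\Phi(t)=t$. This is absurd.
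\end{sExample}

\section{Recovering curves from L-functions over the ground field}

We now apply Theorem \ref{T:precise} to the question of Booher and Voloch. The passage from L-functions to effective classes is theirs \cite{BV1,BV2}; see also \cite[Section 4]{CDH}. The difference is that we use all the coefficients over one field, where they use the linear coefficient over every field.

\spar{Lfun}
Let $(C,c,\mM)$ be defined over $\FF_q$. By class field theory, the characters $\chi$ of $J_\mM(\FF_q)$ are the characters of a ray class field of $\FF_q(C)$, and
\[
L(T,\chi)=\prod_{P\in U}\big(1-\chi([P-(\deg P)c])\,T^{\deg P}\big)^{-1}
=\sum_{d\ge0}\ \sum_{x\in J_\mM(\FF_q)}\nu_d(x)\chi(x)T^d.
\]
Here $\nu_d(x)$ is the number of effective divisors on $U$ in the class $x+d[c]$. We say that an isomorphism $\psi:J_\mM(\FF_q)\to J_{\mM'}(\FF_q)$ \emph{matches L-functions} if $L(T,\chi'\circ\psi)=L(T,\chi')$ for all characters $\chi'$ of the target. By Fourier inversion, this means that $\nu'_d(\psi x)=\nu_d(x)$ for all $d$ and $x$.

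\begin{sCorollary}\label{C:L}
Let $\mM$ be an admissible modulus on a curve $C$ of genus $g$ over $\FF_q$, and assume that
\[
q\ge9(g+1)^2\qquad\text{or}\qquad\deg\mM\ge14\log_q\big(2000(g+1)\big)+9.
\]
Let $(C',c',\mM')$ be any pointed curve with modulus over $\FF_q$. Then every isomorphism $\psi:J_\mM(\FF_q)\to J_{\mM'}(\FF_q)$ that matches L-functions is induced by an isomorphism over $\FF_q$ of a Frobenius twist of $(C,\mM)$ with $(C',\mM')$.
\end{sCorollary}

\begin{proof}
The trivial character gives the zeta function of $U$. Its zeros of absolute value $q^{-1/2}$ determine the zeta function of $C$, and the remaining factor $\prod_{P\in\Supp\mM}(1-T^{\deg P})$ determines the degrees of the points of $\mM$. The formula
\[
\#J_\mM(\FF_q)=\frac{q^n\,\#\Pic^0C}{q-1}\prod_{P\in\Supp\mM}(1-q^{-\deg P})
\]
then determines $n$. These invariants are thus the same for $(C',\mM')$, so $\mM'$ is admissible. Since $W_d$ is the support of $\nu_d$, we have $\psi(W_d)=W'_d$.

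If $\sqrt q\ge3g+3$, the Weil bound and admissibility give
\[
\#U(\FF_q)\ge0.98\,q-2g\sqrt q\ge(3g+3)(0.94g+2.94)\ge12g+5.
\]
So either case (1) or case (2) of Theorem \ref{T:main} applies.
\end{proof}

In particular, for a given curve over any finite field, the conclusion holds for all but finitely many prime moduli. For an arbitrary modulus of degree $n\ge3$, it holds over any single extension $\FF_{q^m}$ with $q^m\ge\max(9(g+1)^2,51n)$, as a statement about the curves over that extension.

Our last result concerns the original setting of \cite{BV1}, where there is no modulus. It rests on the familiar fact that a binary linear code is determined by its matroid.

\begin{sProposition}\label{P:binary}
Let $C$ and $C'$ be curves over $\FF_2$, let $g$ be the genus of $C$, and assume that
\[
\#C(\FF_2)\ge14\log_2\big(2000(g+1)\big)+9.
\]
Then every isomorphism $J_C(\FF_2)\to J_{C'}(\FF_2)$ that matches L-functions is induced by an isomorphism $C\to C'$.
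\end{sProposition}

\begin{proof}
Extend the isomorphism to $\psi:\Pic C\to\Pic C'$ by $[c]\mapsto[c']$. By \ref{Lfun}, $\psi$ preserves $h^0$. Hence $g'=g$, and since $g\ge1$, the map $\psi$ matches the rational points. Let $\mM$ and $\mM'$ be the sums of all the rational points, and let $\tau:A=\FF_2^n\to A'$ be the isomorphism given by this matching. As $A^*$ is trivial, $G=\Pic C$ and $G'=\Pic C'$.

For $0\le\nN\le\mM$, the number of elements of $V_D$ that vanish on $\nN$ is
\[
2^{h^0(D-\nN)-h^0(D-\mM)}.
\]
An element of $\FF_2^n$ is determined by its zero set, so by inclusion and exclusion these numbers determine $V_D$. Therefore $\tau V_x=V'_{\psi x}$ for every $x$. By \eqref{eq:eff}, $\psi$ is an order isomorphism.

We thus have the conclusions of Theorem \ref{T:ring}, and condition (c) of \ref{good} holds for every class. Beyond that theorem, the proof of case (2) used admissibility twice: in \ref{case2}, to bound the number of points of $\mM$ of degree $e$, and in \ref{random}, to bound the probability that (c) fails. Both quantities are now zero. So that proof applies and gives $\psi=\Phi_*$.
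\end{proof}

\end{document}
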